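\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title{\bf The high resolution approximation problem\\ for convex bodies\\ with a restricted number of $k$-faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

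\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
We find the asymptotic error of the best approximation of a convex body in $\R^d$ by polytopes with at most $n$ faces of dimension $k$. The formula holds for all $d$ and $k$ and for every convex body, without any smoothness. It covers the volume metric and the Hausdorff metric, and inscribed, circumscribed and unrestricted polytopes. The error is a power of a curvature integral times a constant defined by a periodic problem on the paraboloid. Moreover, the $k$-faces of asymptotically optimal polytopes have an explicit limiting density.
\end{quote}

\section{Introduction}

For $d\ge2$, let $K\subset\R^d$ be a convex body, and fix $k\in\{0,\dots,d-1\}$. We write $f_j(P)$ for the number of $j$-dimensional faces of a polytope $P$. Let $\cP$ be one of three classes of $d$-polytopes: those contained in $K$ (\emph{inscribed}), those containing $K$ (\emph{circumscribed}), or all of them. Let $\delta(K,P)$ be either $\vol(K\triangle P)$ (\emph{volume case}) or the Hausdorff distance (\emph{Hausdorff case}). We study the \emph{approximation error}
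$$
\delta(n|K)=\inf\{\delta(K,P):P\in\cP,\ f_k(P)\le n\}
$$
as $n\to\infty$. The problem is a close relative of high resolution quantization, see \cite{Gru04}, and \cite{Gru07} gives an overview.

In the classical setting one counts vertices or facets, and $\partial K$ is smooth with positive curvature. In general dimension, asymptotic formulae were obtained by Schneider \cite{Sch81} and Gruber \cite{Gru93} for the Hausdorff metric, and by Gruber \cite{Gru93} and Ludwig \cite{Lud99} for the volume metric. B\"or\"oczky \cite{Bor00a} extended them to all $C^2$ boundaries, and Ludwig \cite{Lud94} treated convex curves without smoothness. The distribution of the vertices was studied in \cite{GS96}.

Much less is known for $1\le k\le d-2$. The question of an asymptotic formula in this range is usually attributed to Gruber. For $C^2$ bodies, B\"or\"oczky \cite{Bor00b} determined the order $n^{-2/(d-1)}$. Asymptotic formulae for the edges of $3$-polytopes were proved by B\"or\"oczky, Fodor and V\'\i gh \cite{BFV08} and by B\"or\"oczky, Gomis and Tick \cite{BGT08}. For arbitrary bodies, Arya, Arya, da Fonseca and Mount \cite{AAFM} showed that Hausdorff distance $h$ can be reached with $O(h^{-(d-1)/2})$ faces in total. To our knowledge, no asymptotic formula was known for an intermediate $k$ in any dimension $d\ge4$, even for the ball, nor for arbitrary convex bodies in dimension $d\ge3$.

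We now fix the notation. Put $m=d-1$ and $\gamma=\frac{d-1}{d+1}$. By Alexandrov's theorem, the Gauss curvature $\kappa$ exists at $\cH^m$-almost every point of $\partial K$, and it is integrable. Define a finite measure on $\partial K$ by
$$
d\mu=\kappa^{1/(d+1)}\,d\cH^m\ \text{ (volume case)},\qquad d\mu=\kappa^{1/2}\,d\cH^m\ \text{ (Hausdorff case)}.
$$
In the volume case, $\mu(\partial K)$ is the affine surface area. Our main result is the following.

\begin{theo}\label{main}
There is a constant $g\in(0,\infty)$, depending only on $d$, $k$, the metric and the type of the class $\cP$, such that for every convex body $K$
$$
\lim_{n\to\infty}n^{2/m}\,\delta(n|K)=
\begin{cases}
\gamma(1-\gamma)^{2/m}\,\bigl(g\,\mu(\partial K)\bigr)^{(d+1)/(d-1)}&\text{in the volume case,}\\[2pt]
\bigl(g\,\mu(\partial K)\bigr)^{2/(d-1)}&\text{in the Hausdorff case.}
\end{cases}
$$
\end{theo}

\begin{remark}
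\begin{itemize}
\item The constant is the value of the periodic problem (\ref{defg}). As in the classical setting, we have no closed form for it in general.
\item If $\kappa=0$ almost everywhere, the theorem says that $\delta(n|K)=o(n^{-2/m})$.
\end{itemize}
\end{remark}

The measure $\mu$ also plays the role of an optimal point density.

\begin{theo}\label{density}
Assume that $\mu(\partial K)>0$, and let $P_n\in\cP$ satisfy $f_k(P_n)\le n$ and $\delta(K,P_n)\sim\delta(n|K)$. Choose a point $x_F$ in each $k$-face $F$ of $P_n$. Then
$$
\frac1n\sum_F\delta_{x_F}\ \longrightarrow\ \frac{\mu}{\mu(\partial K)}\qquad\text{weakly.}
$$
\end{theo}

\begin{example}
Let $K$ be an intersection of finitely many unit balls whose surface area is $\theta$ times that of the unit sphere. Then $\kappa=1$ almost everywhere. For every $k$, the ratio of the errors for $K$ and for the unit ball tends to $\theta^{(d+1)/(d-1)}$ in the volume case and to $\theta^{2/(d-1)}$ in the Hausdorff case. The $k$-faces spread uniformly over $\partial K$, and the ridges of $K$ attract a vanishing proportion of them.
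\end{example}

We follow the scheme that Dereich and Vormoor \cite{DV} used for quantization under Orlicz norm distortion. A homogeneous model problem defines a local cost. The general problem is cut into cubes, with an auxiliary grid controlling the errors that this causes. The singular part gets a separate cheap construction, and a Lagrange multiplier distributes the budget.

The new obstacle is that $k$-faces cannot simply be pooled like code points. Intersecting two polytopes creates $k$-faces out of faces of higher dimension, and taking their convex hull creates $k$-faces out of faces of lower dimension. The budget restricts neither kind directly. However, Karu's hard Lefschetz theorem implies that one of the two kinds is always controlled by $f_k$ (Lemma \ref{faces}). We give a gluing procedure whose cost is linear in the number of faces of that kind.

Section \ref{s2} treats the model problem and the gluing. In Section \ref{s3} we cover the curved part of $\partial K$ by cells and insert periodic patterns into them. Section \ref{s4} contains the lower bound. In Section \ref{s5} we reduce both theorems to the existence of efficient polytopes. Section \ref{s6} deals with the part of $\partial K$ outside the cells, and Section \ref{s7} combines the constructions.

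We write $f\sim f'$ if $f/f'\to1$. The letters $c,C$ denote positive constants that may change from line to line. We put $\omega=1$ in the volume case and $\omega=0$ in the Hausdorff case.

\section{First estimates for the paraboloid}\label{s2}

Points of $\R^d$ are written $(x,y)$ with $x\in\R^m$. Let $q(x)=|x|^2/2$, let $t_z(x)=q(x)-q(x-z)$ be its tangent at $z$, and let $Q_R=(-R/2,R/2)^m$. A function $v$ on $\R^m$ or on a closed cube is \emph{polyhedral} if it is convex and locally a maximum of finitely many affine functions. Its \emph{deviation} is $e_v=v-q$. Its \emph{faces} are the faces of its graph, and we locate them by their projections to $\R^m$. A face is determined by its affine hull, and hence by the germ of $v$ at any relative interior point.

We need two elementary facts. First, the midpoint of $(x,q(x)+t)$ and $(x',q(x')+t')$ lies at height
\begin{equation}\label{mid}
\tfrac12(t+t')+\tfrac18|x-x'|^2
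\end{equation}
above the graph of $q$. So a convex subset of $\{|y-q(x)|\le s\}$ has horizontal diameter at most $4\sqrt s$. Second, if $v$ is convex on $B(x,r)$, then
\begin{equation}\label{sup}
|e_v(x)|\le Cr^{-m}\int_{B(x,r)}|e_v|+Cr^2 .
\end{equation}
Indeed, $v-t_x$ is convex and differs from $e_v$ by at most $r^2/2$ on the ball, and the modulus of a convex function at the centre of a ball is at most $C$ times its mean modulus.

In the volume case let $I$ be $[0,\infty)$, $(-\infty,0]$ or $\R$, for inscribed, circumscribed or unrestricted polytopes respectively. In the Hausdorff case intersect this interval with $[-1,1]$. For $|\eta|<1/2$, let $I_\eta$ arise from $I$ by moving its finite endpoints outwards by $\eta$.

We call $v$ \emph{$R$-periodic} if $e_v$ is $R\Z^m$-periodic. The faces are then periodic too. Let $n_k(v)$ be the number of $k$-faces per unit volume and $\langle|e_v|\rangle$ the mean of $|e_v|$. Define
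\begin{equation}\label{defg}
g(\eta)=\inf\bigl\{n_k(v)+\omega\langle|e_v|\rangle:\ v\text{ periodic and polyhedral},\ e_v(\R^m)\subset I_\eta\bigr\},\qquad g=g(0).
\end{equation}
Finally, let $J=\{k,\dots,m\}$ if $k\ge m/2$, and $J=\{0,\dots,k\}$ otherwise.

\begin{theo}\label{cell}
The function $g(\cdot)$ is positive, finite and continuous at $0$. For $\eta\in(0,1/4)$ there is $R_0$ with the following property. If $R\ge R_0$ and $v$ is polyhedral on $\bar Q_R$ with deviation in $I_\eta$, then
\begin{equation}\label{cellineq}
N_k(v)+\eta\sum_{j\in J}N_j(v)+\omega\int_{Q_R}|e_v|\ \ge\ (1-\eta)\,g(2\eta)\,R^m,
\end{equation}
where $N_j(v)$ is the number of $j$-faces contained in the open cube $Q_R$.
\end{theo}

The proof makes $v$ periodic by covering the walls of the cube with a graded system of planes. The grading ensures that each face of $v$ is cut only a bounded number of times. Put $\theta=1/100$.

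\begin{propo}\label{seal}
Let $0<a\le1\le\rho\le R/1000$, and let $\sigma:\R^m\to[0,\rho]$ be $R\Z^m$-periodic and $\theta$-Lipschitz. Let $v$ be polyhedral on $\bar Q_R$ with $-\rho^2\le e_v\le\sigma^2$, and let $\Lambda_0$ be the set of points of $Q_R$ within distance $200\rho$ of $\partial Q_R$. Then there is an $R$-periodic polyhedral function $v'$ with
$$
v\le v'\le q+12(a+\sigma)^2\ \text{ on }\bar Q_R,\qquad v'=v\ \text{ on }Q_R\setminus\Lambda_0 .
$$
For every $l$, its number of $l$-faces per period is at most
$$
\#\{l\text{-faces of }v\text{ meeting }Q_R\}+C\,\#\{\text{faces of }v\text{ of dimension}\ge l\text{ meeting }\Lambda_0\}+Ca^{-m}\rho R^{m-1},
$$
where $C$ depends only on $d$.
\end{propo}

\begin{proof}
Let $\Gamma=\partial Q_R+R\Z^m$ and
$$
r(x)=\max\{a,\ \sigma(x),\ \theta\dist(x,\Gamma)\}.
$$
This function is periodic and $\theta$-Lipschitz. Choose a periodic set $Z$ that is maximal subject to $|z-z'|\ge\min\{r(z),r(z')\}$ for distinct $z,z'\in Z$. Every $x$ is within $r(x)$ of $Z$, and $B(x,20r(x))$ contains at most $C$ points of $Z$.

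Call $z\in Z$ \emph{raised} if $\dist(z,\Gamma)\le2r(z)$. Put $\psi_z=3r(z)^2$ for raised $z$ and $\psi_z=-r(z)^2$ otherwise. Let $w=\max_z(t_z+\psi_z)$, so that
$$
e_w(x)=\max_{z\in Z}\bigl(\psi_z-q(x-z)\bigr).
$$
We say that $z$ is \emph{active} at $x$ if it attains this maximum. Testing with a point of $Z$ within $r(x)$ of $x$ gives
\begin{equation}\label{host}
e_w\ge-2r^2\ \text{ on }\R^m,\qquad e_w>r^2\ge\sigma^2\ \text{ on }\Gamma .
\end{equation}
Hence an active $z$ satisfies $q(x-z)\le3r(z)^2+2r(x)^2$, which forces $|x-z|\le4r(x)$.

If an active $z$ is raised, then $r(z)=\max\{a,\sigma(z)\}$ and $|x-z|\le5r(z)$, so $r(z)\le2(a+\sigma(x))$. Thus $e_w\le12(a+\sigma)^2$ everywhere. If $\dist(x,\Gamma)>200\rho$, then $r(x)=\theta\dist(x,\Gamma)>2\rho$. In that case no active $z$ is raised, and $e_w(x)<-\rho^2$.

Set $v'=\max\{v,w\}$ on $\bar Q_R$ and extend $e_{v'}$ periodically. By (\ref{host}), $v'=w$ near $\Gamma$. So $v'$ is locally convex, hence convex, and it satisfies the stated bounds.

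To count the $l$-faces, represent each of them, modulo periods, by a relative interior point $x\in\bar Q_R$. There are three cases.

If $v(x)>w(x)$, the face has the affine hull of an $l$-face of $v$ meeting $Q_R$.

If $w(x)>v(x)$, the face is determined by the set of points active at $x$. These lie within $208\rho$ of $\partial Q_R$, and within $9r(z)$ of any one of them, $z$. As $Z$ is $a$-separated, there are at most $Ca^{-m}\rho R^{m-1}$ such sets.

If $v(x)=w(x)$, then $x\in\Lambda_0$. Let $G$ be the face of $v$ that has $x$ in its relative interior. The affine hull of our face is the intersection of the affine hull of $G$ with the planes active at $x$. In particular $\dim G\ge l$. Let $x'$ be any other point of $G$ with $v(x')=w(x')$, and let $\bar x$ be the midpoint of $x$ and $x'$. By (\ref{mid}) and (\ref{host}),
$$
\tfrac18|x-x'|^2\le r(\bar x)^2+r(x)^2+r(x')^2,
$$
so $|x-x'|\le6r(x)$. All points of $Z$ that are active at some such $x'$ therefore lie in $B(x,11r(x))$. Hence $G$ gives rise to at most $C$ faces.
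\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
The maximum of the $t_z$ over a fine grid, shifted vertically, shows that $g(\eta)<\infty$. Let $R_1$ be a large constant. If $\omega\int|e_v|\le1$ on a cube of side $R_1$, then $|e_v|\le C$ at distance at least $1$ from its boundary, by (\ref{sup}) or because $I_\eta$ is bounded. By (\ref{mid}), a facet through the centre then lies inside the cube, and so does one of its $k$-faces. Thus $g(\eta)\ge R_1^{-m}$.

In the volume case, vertical shifts give $|g(\eta)-g|\le|\eta|$. In the Hausdorff case, shifts and the rescalings $v\mapsto t^2v(\cdot/t)$ give $g(\eta)=g\,(|I|/|I_\eta|)^{m/2}$. This proves continuity.

Now fix $\eta$, and suppose that (\ref{cellineq}) fails for some $v$ with arbitrarily large $R$. Constants may depend on $\eta$. Writing $e=e_v$, we have
$$
\sum_{j\in J}N_j(v)+\int_{Q_R}|e|\le CR^m .
$$
Fix a small $\beta>0$ with $(1-3\beta)^m>1-\eta$, and let $D=\bar Q_{(1-\beta)R}$. Applying (\ref{sup}) with $r=R^{m/(m+2)}$, we get $2|e|+4\le\rho^2$ on $D$, where $\rho=CR^{m/(m+2)}=o(R)$.

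\emph{Choice of the walls.} For $y\in D$ put $r_y=\sqrt{2|e(y)|}$, and let
$$
\sigma_0(x)=\sup_{y\in D}\,(r_y-\theta|x-y|)_+ .
$$
Vitali's lemma gives disjoint balls $B_i=B(y_i,r_{y_i}/\theta)\subset Q_R$ such that every ball $B(y,r_y/\theta)$ with $r_y>0$ meets some $B_i$ with $r_{y_i}\ge r_y/2$. Then $\sigma_0^2\le4\sum_ir_{y_i}^21_{5B_i}$. By (\ref{sup}) with $r=c\,r_{y_i}$, we have $r_{y_i}^{m+2}\le C\int_{B_i}|e|$. Therefore $\int\sigma_0^2\le CR^m$.

Faces meeting $Q_{(1-3\beta/2)R}$ have diameter at most $4\rho$. Since $R/\rho\to\infty$, the pigeonhole principle provides $R'\in[(1-3\beta)R,(1-2\beta)R]$ such that the layer
$$
\Lambda=\{x:\dist(x,\partial Q_{R'})\le300\rho\}
$$
meets only $o(R^m)$ faces with dimension in $J$, and $\int_\Lambda(1+\sigma_0)^2=o(R^m)$. Put
$$
\sigma(x)=\sup\bigl\{(\sigma_0(y)-\theta|x-p-y|)_+:\ y\in\bar Q_{R'},\ p\in R'\Z^m\bigr\}.
$$
This function is periodic and $\theta$-Lipschitz, with $\sigma_0\le\sigma\le\rho$ on $\bar Q_{R'}$. For $x\in\Lambda\cap Q_{R'}$, each term of the supremum is at most $\sigma_0(x-p)$ and vanishes unless $x-p\in\Lambda$. Hence $\int_{\Lambda\cap Q_{R'}}(1+\sigma)^2=o(R^m)$.

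It now suffices to find an $R'$-periodic polyhedral function $v'$ with
\begin{equation}\label{goal}
e_{v'}(\R^m)\subset I_{2\eta},\qquad |e_{v'}|\le C(1+\sigma)^2,\qquad v'=v\ \text{ on }Q_{R'}\setminus\Lambda,
\end{equation}
and with at most $N_k(v)+o(R^m)$ $k$-faces per period. Indeed, (\ref{defg}) then gives
$$
g(2\eta)(1-3\beta)^mR^m\le N_k(v)+\omega\int_{Q_R}|e|+o(R^m),
$$
which contradicts the failure of (\ref{cellineq}).

\emph{The case $k\ge m/2$.} We use Proposition \ref{seal} on $Q_{R'}$ with $l=k$ and $12a^2=\eta$. If $I$ is unbounded above, apply it to $v$ and $\sigma$. Otherwise let $b=\sup I_\eta$, apply it to $v-b$ with the zero function in place of $\sigma$, and add $b$ back. In both cases the result has the required properties.

\emph{The case $k<m/2$.} Consider the Legendre transform $v^*(y)=\max_{x\in D}(\langle x,y\rangle-v(x))$. Its deviation is
\begin{equation}\label{leg}
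e_{v^*}(y)=\max_x\bigl(-e(x)-q(x-y)\bigr).
\end{equation}
Let $y\in\bar Q_{R'}$. Then $e_{v^*}(y)\in-I_\eta$. Since $|e|\le\sigma_0^2/2$ and $\sigma_0$ is $\theta$-Lipschitz, we also have $|e_{v^*}(y)|\le\sigma_0(y)^2$. The maximizers in (\ref{leg}) lie within $2\rho$ of $y$. They form the face of $v$ that is dual to the face of $v^*$ having $y$ in its relative interior, and the two dimensions add up to $m$. So only $o(R^m)$ faces of $v^*$ of dimension at least $m-k$ meet the $200\rho$-neighbourhood of $\partial Q_{R'}$ in $Q_{R'}$.

Apply the previous construction to $v^*$, with $-I$ and $m-k$ in place of $I$ and $k$. It yields a periodic function $\tilde v$, and we put $v'=\tilde v^*$. The $k$-faces of $v'$ correspond to the $(m-k)$-faces of $\tilde v$, so their number is as required. We have $-\sigma^2\le e_{\tilde v}\le C(1+\sigma)^2$, and $e_{\tilde v}$ takes values in $-I_{2\eta}$. Formula (\ref{leg}), applied to $\tilde v$, gives the first two properties in (\ref{goal}).

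Finally, let $x\in Q_{R'}\setminus\Lambda$ and let $y$ be a subgradient of $v$ at $x$. Then $|y-x|\le2\rho$, because $|e|\le\rho^2/2$ on $B(x,\rho)$. So $\tilde v=v^*$ near $y$, and $v'(x)=\langle x,y\rangle-v^*(y)=v(x)$.
\end{proof}

\section{The upper bound (1st step)}\label{s3}

From now on, $h\downarrow0$ is the order of the distance between $\partial K$ and the approximating polytope. We first cover the curved part of $\partial K$ by cells in which $K$ looks like the paraboloid at this resolution.

\begin{lemma}\label{charts}
For $\eps>0$ there is a constant $C_\eps$ with the following property. Given $R\ge1$ and $T\ge5mR^2$, there are finite families $\cA_h$ of affine bijections of $\R^d$ (\emph{charts}) such that, as $h\to0$ and uniformly in $A\in\cA_h$:
\begin{enumerate}
\item[(i)] In the box $Q_{2R}\times[-T,T]$, the body $AK$ is the epigraph of a convex function $f_A$ with $\sup|f_A-q|\to0$. The \emph{cells} $A^{-1}(Q_R\times[-T,T])$ are disjoint, and their diameters tend to $0$.
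\item[(ii)] The linear part of $A$ maps the ball of radius $h$ to a set at distance $o(1)$ from a vertical segment $\{0\}\times[-t,t]$ with $t\le C_\eps$. We have $|\det A|^{-1}\le C_\eps h^{(d+1)/2}$. If the slopes of two hyperplanes differ by at most $1$ in the chart, their original unit normals differ by at most $C_\eps\sqrt h$. In the volume case $|\det A|=h^{-(d+1)/2}$, and in the Hausdorff case $t=1$.
\item[(iii)] We have $\limsup h^{m/2}R^m|\cA_h|\le\mu(\partial K)$. For every open set $O$,
$$\liminf h^{m/2}R^m\,\#\{\text{cells contained in }O\}\ge\mu(O)-\eps .$$
\item[(iv)] For fixed $L<R$ and small $h$, the sets $A^{-1}(Q_{R-L}\times[-T,T])$ cover $\{\kappa>0\}$ up to $\cH^m$-measure $\eps+CL/R$, where $C$ depends only on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\partial K$ by finitely many relatively open pieces, each of which is, in orthonormal coordinates, the graph of a Lipschitz convex function $f$ with $K$ above it. At almost every $\xi$, the function $f$ has a second order Taylor polynomial $f_\xi$ with Hessian $S(\xi)$, and $\kappa=(1+|\nabla f|^2)^{-(d+1)/2}\det S$. Where $\det S>0$, put
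$$
\zeta=(\det S)^{1/(d+1)}\ \text{ (volume case)},\qquad\zeta=(1+|\nabla f|^2)^{1/2}\ \text{ (Hausdorff case)},
$$
and $E=\zeta^{1/2}S^{-1/2}$. In both cases $\mu$ has density $1/\det E$ with respect to $d\xi$.

Let $\eps_1>0$ be small. By the theorems of Lusin and Egorov there are finitely many disjoint compact sets $G_i\subset\{\kappa>0\}$, each within one piece, with the following properties. They exhaust $\{\kappa>0\}$ up to $(\cH^m+\mu)$-measure $\eps_1$. On each $G_i$, the Hessian is continuous and the Taylor expansion holds uniformly. Moreover,
$$
(1-\eps_1)E_iQ_1\subset E(\xi)Q_1\subset E_iQ_1\qquad(\xi\in G_i)
$$
for a constant matrix $E_i$. Here we identify $G_i$ with its projection.

Tile $\R^m$ by translates of $\sqrt h\,E_iQ_R$. For each tile that meets $G_i$, choose a point $\xi\in G_i$ in it, let $z$ be its centre, and put
$$
A(x,y)=\Bigl(\frac{E(\xi)^{-1}(x-z)}{\sqrt h},\ \frac{y-f_\xi(z)-\langle\nabla f_\xi(z),x-z\rangle}{\zeta(\xi)\,h}\Bigr).
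$$
This map sends the graph of $f_\xi$ to the graph of $q$, and $f-f_\xi=o(h)$ on the relevant region. The cell projects into its tile, and the sets $G_i$ have positive mutual distances. This gives (i), and (ii) is read off from the formula.

Since $G_i$ is compact, the union of the tiles that meet it converges to $G_i$ in measure. Each tile has volume $h^{m/2}R^m\det E_i$. The base of the smaller cell in (iv) fills a proportion at least $(1-\eps_1)^m(1-L/R)^m$ of the tile. So (iii) and (iv) hold if $\eps_1$ is small enough.
\end{proof}

Next we insert a periodic pattern into a cell. The pattern is now fixed, so a crude count suffices along the seam.

\begin{propo}\label{insert}
Let $v$ be periodic and polyhedral with $|e_v|\le s$, where $s\ge1$. Put $L=20\sqrt s$ and let $R\ge10L$. Let $v_0$ be polyhedral on $\bar Q_R$ with $|e_{v_0}|\le s$, and suppose that every unit ball contains at most $M_0$ of its vertices in $Q_R$. Then there is a polyhedral function $v'$ on $\bar Q_R$ such that
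\begin{itemize}
\item $v'=v$ on $Q_{R-5L}$, and $v'=v_0$ near $\bar Q_R\setminus Q_{R-L}$;
\item $q-s\le v'\le\max\{v,v_0\}$, and each vertex of $v'$ is a vertex of $v$ or of $v_0$;
\item at most $n_k(v)R^m+CR^{m-1}$ of its $k$-faces meet $Q_{R-L}$, where $C$ depends only on $v$, $s$ and $M_0$.
\end{itemize}
\end{propo}

\begin{proof}
Take the vertices of $v$ over $Q_{R-2L}$ and the vertices of $v_0$ over $\bar Q_R\setminus Q_{R-4L}$, and let $v'$ be their lower convex hull. Then $v'\ge q-s$. All faces of $v$ and $v_0$ have diameter at most $4\sqrt s=L/5$. Hence $v'\le v$ on $Q_{R-3L}$ and $v'\le v_0$ elsewhere.

It follows that $|e_{v'}|\le s$, so the faces of $v'$ have diameter at most $L/5$ as well. A facet of $v'$ that meets $Q_{R-5L}$ therefore has all its vertices on the graph of $v$, and thus $v'=v$ there. In the same way $v'=v_0$ outside $Q_{R-3L/2}$. In the remaining layer, faces have bounded diameter and vertices have bounded density. So the layer meets at most $CR^{m-1}$ faces.
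\end{proof}

\section{The lower bound}\label{s4}

To use Theorem \ref{cell}, we must control the numbers $f_j$, $j\in J$, by $f_k$.

\begin{lemma}\label{faces}
Every $d$-polytope satisfies $f_{j+1}\le(d-j)f_j$ for $(d-3)/2\le j\le d-2$, $j\ge0$. Consequently $\sum_{j\in J}f_j\le C_df_k$.
\end{lemma}

For simplicial polytopes, inequalities of this kind are familiar from stress spaces and the $g$-theorem. For general polytopes, Hinman \cite{Hin23} compared $f_k$ with $f_0$ and $f_{d-1}$, and Braden \cite{Bra06} related stresses to combinatorial intersection cohomology. We use the same relation in all degrees.

The proof relies on the following published result. Let $\Sigma\subset\R^N$ be a pointed $N$-dimensional polyhedral cone. Let $S$ be the ring of polynomials on $\R^N$, graded by degree, and let $S_\tau$ be the ring of polynomials on the span of a face $\tau$. A \emph{sheaf} $\cF$ consists of graded $S_\tau$-modules $\cF_\tau$ with compatible $S$-linear restriction maps that preserve degrees. Its cellular complex is $C^i(\cF)=\bigoplus_{\codim\tau=i}\cF_\tau$, with the restrictions, multiplied by incidence signs, as differential.

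\medskip\noindent
{\bf Theorem} (\cite{BBFK,BL03,Kar04}; see \cite{Bra06} for a summary). {\em There is a sheaf $\cL$ such that each $\cL_\tau$ is a finitely generated, non-negatively graded, free $S_\tau$-module, $\cL_{\{0\}}=\R$, and $\cL_\Sigma\to\cL_{\{0\}}$ is onto. The complex $C^\bullet(\cL)$ has cohomology only for $i=0$, and this cohomology is a free $S$-module generated in degrees greater than $N/2$.}
\medskip

Here $\cL$ is the minimal extension sheaf. The degree bound is a consequence of Karu's hard Lefschetz theorem, which does not require rationality.

\begin{proof}[Proof of Lemma \ref{faces}]
Let $\Sigma$ be the cone over the polytope, so that $N=d+1$. For a sheaf $\cF$, let $T^i(\cF)$ be the cohomology of the total complex of $C^\bullet(\cF)$ tensored over $S$ with the Koszul resolution of $\R$. There is a spectral sequence
$$
E_1^{i,-b}=\bigoplus_{\codim\tau=i}\Tor_b^S(\cF_\tau,\R)\ \Longrightarrow\ T^{i-b}(\cF).
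$$
The space $\Tor_b^S(S_\tau,\R)=\bigwedge^b\tau^\perp$ lies in internal degree $b$ and vanishes for $b>\codim\tau$. Hence $T^{-1}(\cF)=0$ whenever every $\cF_\tau$ is free over $S_\tau$.

Choose an element of degree $0$ in $\cL_\Sigma$ that restricts to $1\in\cL_{\{0\}}$. Its restriction to each $\cL_\tau$ is non-zero and of degree $0$, so it is part of a homogeneous basis. It therefore defines an embedding of the sheaf $\mathcal S=(S_\tau)$ into $\cL$ whose quotient has free stalks. By the long exact sequence, $T^0(\mathcal S)$ embeds into $T^0(\cL)=H^0(C^\bullet(\cL))\otimes_S\R$. Thus $T^0(\mathcal S)$ vanishes in internal degrees $p\le N/2$.

In internal degree $p$, the spectral sequence for $\mathcal S$ has the single row $b=p$, and this row starts at $i=p$. So its first differential
$$
\bigoplus_{\codim\tau=p}{\textstyle\bigwedge^p}\tau^\perp\ \longrightarrow\ \bigoplus_{\codim\tau=p+1}{\textstyle\bigwedge^p}\tau^\perp
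$$
is injective for $p\le(d+1)/2$. Comparing dimensions gives $f_{d-p}\le(p+1)f_{d-p-1}$, which is the first claim. The second claim follows by iteration if $k\ge m/2$, and by passing to the polar polytope otherwise.
\end{proof}

For polytopes $P_h\in\cP$, with a point $x_F$ chosen in each $k$-face $F$, define the measures
$$
a_h=h^{m/2}\sum_F\delta_{x_F},\qquad b_h=\omega\,h^{-1}\vol\bigl((K\triangle P_h)\cap\,\cdot\,\bigr).
$$
The parameter $h$ may be restricted to a sequence.

\begin{propo}\label{lower}
Assume that $f_k(P_h)=O(h^{-m/2})$ and, in the Hausdorff case, that $\delta(K,P_h)\le h$. Then for every open set $O$,
$$
\liminf_{h\to0}\,(a_h+b_h)(O)\ge g\,\mu(O).
$$
\end{propo}

\begin{proof}
Fix a small $\eta>0$, a number $\eps>0$ and $R\ge R_0(\eta)+2$. Apply Lemma \ref{charts} with $T$ large in terms of $R$. For a chart $A$, let $N_j^A$ be the number of $j$-faces of $P_h$ contained in its cell, and let $V^A$ be the volume of $A(K\triangle P_h)$ within $Q_R\times[-T,T]$. We claim that for small $h$
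\begin{equation}\label{percell}
N_k^A+\eta\sum_{j\in J}N_j^A+\omega V^A\ge\bigl((1-\eta)g(2\eta)-\eta\bigr)(R-1)^m .
\end{equation}

We may assume that $\omega V^A\le g(2\eta)R^m$. Then $AP_h$ contains $\bar Q_{R-1}\times\{T/2\}$ and misses $\bar Q_{R-1}\times\{-T/2\}$. In the Hausdorff case this follows from Lemma \ref{charts}(i) and (ii). In the volume case, suppose that a point $(x,T/2)$ with $x\in\bar Q_{R-1}$ is not in $AP_h$. Then $AP_h$ misses half of the box $(x+Q_1)\times[T/4,3T/4]\subset AK$, so $V^A\ge T/4$. Next suppose that $(x,-T/2)\in AP_h$. The cone with this apex and base $\bar Q_{R-1}\times\{T/2\}$ shows that $V^A\ge cT$. Both are impossible for large $T$.

So the lower boundary of $AP_h$ over $\bar Q_{R-1}$ is a polyhedral function $v$ whose graph lies in the box. By (i) and (ii), its deviation lies in $I_\eta$ and $\int|e_v|\le V^A+\eta(R-1)^m$ for small $h$. Now (\ref{percell}) follows from Theorem \ref{cell}.

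Sum (\ref{percell}) over the cells contained in $O$ and multiply by $h^{m/2}$. By Lemma \ref{faces}, the middle terms contribute at most $C\eta$, with $C$ independent of $\eta$, $\eps$ and $R$. Use Lemma \ref{charts}(iii), and then let $\eps\to0$, $R\to\infty$ and $\eta\to0$.
\end{proof}

\section{The face allocation problem}\label{s5}

In the volume case, faces can be traded against error in every region of $\partial K$. The parameter $h^{-(d+1)/2}$ acts as the Lagrange multiplier for this trade.

\begin{defi}
A family $P_h\in\cP$ is \emph{efficient} if $\limsup_{h\to0}(a_h+b_h)(\R^d)\le g\,\mu(\partial K)$ and, in the Hausdorff case, $\delta(K,P_h)\le h$.
\end{defi}

\begin{propo}\label{alloc}
For an efficient family, $a_h\to(1-\omega\gamma)g\mu$ and $b_h\to\omega\gamma g\mu$ weakly.
\end{propo}

\begin{proof}
Let $(a,b)$ be a vague limit of $(a_h,b_h)$ along a subsequence. Proposition \ref{lower} gives $(a+b)(\bar O)\ge g\mu(O)$ for bounded open sets $O$, and hence $a+b\ge g\mu$. By efficiency, equality holds and no mass is lost. This settles the Hausdorff case.

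In the volume case, apply Proposition \ref{lower} to the same polytopes with the parameter $t^{-2/(d+1)}h$. This gives
$$
a+tb\ge t^\gamma g\mu\qquad\text{for all }t>0,
$$
with equality at $t=1$. Evaluating on a Borel set and differentiating at $t=1$, we obtain $b=\gamma g\mu$.
\end{proof}

\begin{propo}\label{reduce}
If there is an efficient family defined for all small $h$, then Theorems \ref{main} and \ref{density} hold for $K$.
\end{propo}

\begin{proof}
Let $(P_h)$ be such a family and put $\chi=g\mu(\partial K)$. If $\chi=0$, then for $h=\eps n^{-2/m}$ the polytope $P_h$ has $o(n)$ $k$-faces and error at most $h$, once $n$ is large. Thus $\delta(n|K)=o(n^{-2/m})$.

Let $\chi>0$ and define $h_n$ by $n=(1-\omega\gamma)\chi h_n^{-m/2}$. By Proposition \ref{alloc}, $P_{(1+\eps)h_n}$ eventually has at most $n$ $k$-faces. Its error is $\sim(1+\eps)\gamma\chi h_n$ in the volume case, and at most $(1+\eps)h_n$ in the Hausdorff case.

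Conversely, consider polytopes in $\cP$ with at most $n$ $k$-faces. In the volume case, Proposition \ref{lower} with $h=h_n$ and $O=\R^d$ shows that their error is at least $(\gamma\chi-o(1))h_n$. In the Hausdorff case, the same proposition with $h=(1-\eps)h_n$ shows that their error exceeds $(1-\eps)h_n$ for large $n$. So $\delta(n|K)\sim\gamma\chi h_n$, respectively $\delta(n|K)\sim h_n$. This is Theorem \ref{main}.

A sequence as in Theorem \ref{density} is now efficient for a suitable choice of $h\sim h_n$. Proposition \ref{alloc} gives the asserted convergence.
\end{proof}

\section{The singular case}\label{s6}

Outside the cells the boundary may be flat or singular. There we need a polytope whose faces of all dimensions can be counted locally. We use Macbeath regions as in \cite{ELR,BL88}, and we place them at depths that depend on their volume. This layering idea is due to \cite{AAFM}. We give a full proof because we need a local form of their bound.

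Assume that $0$ is an interior point of $K$. In this section, constants depend only on $K$. A \emph{cap} is an intersection of $K$ with a closed half-space. For $W\subset K$, let $\nu(W)$ be the set of outer unit normals of $K$ at points of $W\cap\partial K$.

\begin{propo}\label{filler}
For small $h$ there is a polytope $P^0$ with $(1-Ch)K\subset P^0\subset K$ in which every vertex belongs to at most $C$ faces. To each vertex $p$ one can assign a \emph{type} $j\in\Z$ and a cap $K_p$ such that $K_p$ is disjoint from $(1-Ch)K$, is at distance at most $Ch$ from $p$, and has volume at most $C2^jh^{(d+1)/2}$. If $Y$ is a set of vertices of type $j$ and $W=\bigcup_{p\in Y}K_p$, then
\begin{align}
|Y|&\le C\,2^{-j}h^{-(d+1)/2}\vol(W),\label{primal}\\
|Y|&\le C\,2^{j/2}h^{-m/2}\,\cH^m(\nu(W))\qquad\text{if }j\le0.\label{dual}
\end{align}
In particular, there are at most $C2^{-|j|/2}h^{-m/2}$ vertices of type $j$.
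\end{propo}

\begin{proof}
\emph{A net.} For $x\in\operatorname{int}K$ let $M(x)=(K-x)\cap(x-K)$ and $u(x)=\vol M(x)$. By convexity, $y\in x+tM(x)$ with $t<1$ implies
$$(1-t)M(x)\subset M(y)\subset(1+t)M(x).$$
Let $X\subset\operatorname{int}K$ be maximal such that the sets $x+\frac1{10}M(x)$, $x\in X$, are disjoint. Then for each interior point $y$ there is $x\in X\cap(y+M(y))$ with $u(x)\ge2^{-d}u(y)$.

For a linear form $\phi$ with $\max_K\phi=1$, put $K(w)=K\cap\{\phi\ge1-w\}$ and $V(w)=\vol K(w)$. Then $V(\lambda w)\le\lambda^dV(w)$ for $\lambda\ge1$, and $V(w)\ge cw^d$ for $w\le1$. With $c_0=(2d)^{-d}$, we have the following facts.
\begin{enumerate}
\item[(a)] If $x\in K(w)$, then $x+M(x)\subset K(2w)$ and $u(x)\le2V(w)$. This follows from the symmetry of $M(x)$.
\item[(b)] There is $x\in X\cap K(2w)$ with $u(x)\ge c_0V(w)$. Indeed, the centroid $y$ of $K(w)$ satisfies $M(y)\supset\frac1d(K(w)-y)$.
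\item[(c)] If $x\in K(w)$ and $u(x)\ge V(w)/\lambda$, then $K(2w)\subset x+2^{d+1}d\lambda M(x)$. Indeed, if $y-x$ has norm $t$ with respect to $M(x)$, then the convex hull of $y$ and $x+M(x)$ has volume at least $tu(x)/(2d)$.
\end{enumerate}

\emph{The polytope.} Put $\beta=2+2\log(1/c_0)$ and $\alpha=1/(2\beta)$, so that $\alpha d\le1/2$ and $c_0^{-\alpha}\le2$. With $u_0=h^{(d+1)/2}$, let
$$
\vartheta(u)=h\min\{u/u_0,\ u_0/u\}^\alpha,\qquad\Theta(u)=\int_u^\infty\vartheta(t)\,\frac{dt}t\le\frac{2h}\alpha .
$$
For $\lambda\ge1$, the ratio $\vartheta(\lambda u)/\vartheta(u)$ lies between $\lambda^{-\alpha}$ and $\lambda^\alpha$. Move each $x\in X$ to $\tilde x=(1-\Theta(u(x)))x$, and let $P^0$ be the closed convex hull of these points.

Fix $\phi$. If $w=1-\phi(x)$, then for small $h$
$$
\Theta(u(x))+w/2\le1-\phi(\tilde x)\le\Theta(u(x))+w .
$$
Since $V(w)\ge cw^d$ and $\alpha d<1$, there is $w_*\in(0,h]$ with $w_*=\vartheta(V_*)$, where $V_*=V(w_*)$. For fixed $h$, these numbers are bounded away from $0$ uniformly in $\phi$. Call $x\in X$ a \emph{candidate} for $\phi$ if
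\begin{equation}\label{cand}
1-\phi(\tilde x)\le\Theta(V_*)+\beta w_* .
\end{equation}
The point given by (b) for $w=w_*$ is a candidate, because $\Theta(c_0V_*)-\Theta(V_*)\le2w_*\log(1/c_0)$.

Let $x$ be any candidate. If $u(x)=V_*/\lambda$ with $\lambda\ge1$, then
$$\Theta(u(x))-\Theta(V_*)\ge2\beta w_*(1-\lambda^{-\alpha}),$$
so (\ref{cand}) gives $\lambda\le2^{1/\alpha}$. If $1-\phi(x)=\lambda w_*$ with $\lambda\ge1$, then $u(x)\le2\lambda^dV_*$ by (a), and hence
$$\Theta(V_*)-\Theta(u(x))\le4\beta\sqrt\lambda\,w_* .$$
Now (\ref{cand}) gives $\lambda/2\le\beta+4\beta\sqrt\lambda$, so $\lambda$ is bounded. Thus there is a constant $C_1\ge1$ such that every candidate satisfies
\begin{equation}\label{loc}
x\in K(C_1w_*),\qquad cV_*\le u(x)\le CV_* .
\end{equation}

The sets $x+\frac1{10}M(x)$ are disjoint, so there are only finitely many candidates over all $\phi$. Hence $P^0$ is a polytope, and the vertices of the face with normal $\phi$ come from candidates for $\phi$. Also, (\ref{cand}) gives $\max_{P^0}\phi\ge1-Ch$ for all $\phi$, that is, $(1-Ch)K\subset P^0$.

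Suppose that the vertices $\tilde x$ and $\tilde y$ lie in a common proper face. By (\ref{loc}), (a) and (c), we have $y+M(y)\subset x+CM(x)$ and $u(y)\ge c\,u(x)$. For given $x$, disjointness leaves at most $C$ choices of $y$. So each vertex belongs to at most $C$ faces.

\emph{Counting.} For a vertex $p=\tilde x$, fix $\phi$ for which $x$ is a candidate. Put $w_1=C_1w_*$ and $K_p=K(2w_1)$, and define the type by $2^j\le u(x)/u_0<2^{j+1}$. The cap has the stated properties. It contains $x+M(x)$, so disjointness gives (\ref{primal}).

For (\ref{dual}), consider the linear forms $\psi$ with $|\psi|\le w_1/2$ on $K_p-x$. They are bounded in norm, because $K_p$ contains a ball of radius $cw_1$. By (c) they include $cw_1M(x)^\circ$, which has volume at least $cw_1^d/u(x)$ by John's theorem. Since $w_1\ge c\,\vartheta(u(x))$, the directions of the forms $\phi+\psi$ fill a set $N_p$ of unit vectors with
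$$
\cH^m(N_p)\ge c\,\frac{(h\,2^{-\alpha|j|})^d}{2^ju_0}\ge c\,2^{-j/2}h^{m/2}\qquad(j\le0).
$$
On the base of $K_p$ we have $(\phi+\psi)(\cdot-x)\le-w_1/2$. So the cap $K\cap\{(\phi+\psi)(\cdot-x)\ge0\}$ misses this base and is contained in $K_p$. In particular $N_p\subset\nu(K_p)$.

If one direction belongs to $N_p$ for several vertices of type $j$, then the corresponding points $x$ all lie in a single cap of volume at most $C2^ju_0$. By (a) and disjointness there are at most $C$ of them. Thus the sets $N_p$ have bounded overlap, and (\ref{dual}) follows. The last assertion holds because $\vol(W)\le Ch$.
\end{proof}

\section{Extension to arbitrary convex bodies}\label{s7}

We now insert a periodic pattern into the polytope of Proposition \ref{filler}, in every cell.

\begin{proof}[Proof of Theorems \ref{main} and \ref{density}]
By Proposition \ref{reduce}, it remains to construct an efficient family. We may assume that $0\in\operatorname{int}K$. Fix a small $\eps>0$. Below, $C$ depends only on $K$, while $C'$ may also depend on $\eps$ but not on $R$ or $h$.

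\emph{The ingredients.} By the continuity of $g(\cdot)$, there are $\eta\in(0,1/4)$ and a periodic polyhedral function $v$ with deviation in $I_{-\eta}$ such that
$$n_k(v)+\omega\langle|e_v|\rangle\le g+\eps .$$
Let $P^0$ be given by Proposition \ref{filler} with the parameter $h_0=\eps h$. In the circumscribed case, dilate it by the factor $(1-Ch_0)^{-1}$. Then $P^0\in\cP$, its Hausdorff distance from $K$ is at most $C\eps h$, and each vertex $p$ is still within $Ch_0$ of its cap $K_p$.

Choose $j_0\ge0$ with $2^{-j_0/2}\eps^{-m/2}\le\eps$. Apply Lemma \ref{charts} with $\eps'=2^{-j_0}\eps^{1+m/2}$, a large $R$, and $T=5mR^2$. From now on $h$ is small in terms of all these choices.

\emph{Inside a cell.} By Lemma \ref{charts}(i) and (ii), there is $s\le C'$, with $s\ge1+\sup|e_v|$, such that over $Q_{3R/2}$ in each box the boundary of $P^0$ and all the caps $K_p$ lie in $\{|y-q(x)|\le s\}$. Let $v_0$ be the polyhedral function that describes $AP^0$ there, and put $L=20\sqrt s$. By (\ref{mid}), a face of $P^0$ or a cap $K_p$ that meets the cell has horizontal diameter at most $L/5$.

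Consider the vertices of $P^0$ over a unit ball in $Q_R$. Their caps lie over a ball of radius $C'$, so their union has volume at most $C'h^{(d+1)/2}$. Since $f_A\to q$ uniformly, the slopes of $f_A$ on this ball vary by at most $C'$. So the corresponding normals of $K$ have measure at most $C'h^{m/2}$. Summing (\ref{primal}) over $j>0$ and (\ref{dual}) over $j\le0$, we see that there are at most $C'$ such vertices.

Proposition \ref{insert} therefore applies. In each cell we replace the epigraph of $v_0$ by that of $v'$. The resulting set $P$ is compact, connected and locally a convex polyhedron, hence a convex polytope.

\emph{The constraints.} In the inscribed case, all vertices of $P$ lie in $K$, since $e_v\ge\eta$. In the circumscribed case, $v'\le\max\{v,v_0\}\le f_A$, since $e_v\le-\eta$. So $P\in\cP$.

In the Hausdorff case we have $|e_v|\le1-\eta$, and we may assume that $P^0$ is within $h/2$ of $K$. By Lemma \ref{charts}(ii), each vertex of $P$ is within $h$ of $K$. Likewise, the bound $v'\le\max\{v,v_0\}$ shows that each point of $\partial K$ is within $h$ of $P$. Hence $\delta(K,P)\le h$.

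\emph{The faces outside the cells.} Consider a face of $P$ that meets none of the sets $A^{-1}(Q_{R-L}\times[-T,T])$. It has the affine hull of a face of $P^0$ whose vertices are all \emph{outer}, meaning that they lie in none of the sets $A^{-1}(Q_{R-2L}\times[-T,T])$. So the number of such faces is at most $C$ times the number of outer vertices of $P^0$. The vertices with $|j|>j_0$ contribute at most
$$C2^{-j_0/2}h_0^{-m/2}\le C\eps h^{-m/2}.$$

Let $W$ be the union of the caps of the outer vertices with $|j|\le j_0$. It avoids the sets $A^{-1}(Q_{R-3L}\times[-T,T])$. By fact (a) in Section \ref{s6}, its interior points $y$ satisfy $u(y)\le C2^{j_0}h_0^{(d+1)/2}$. In polar coordinates,
$$
\vol(W)\le Ch_0\int_{\partial K}\int_0^C1_W\bigl((1-th_0)p\bigr)\,dt\,d\cH^m(p).
$$
The integrand vanishes if $p$ lies in one of the sets $A^{-1}(Q_{R-4L}\times[-T,T])$. Suppose instead that $\kappa(p)=0$. Near $p$, the body $K$ then contains a tangent paraboloid of arbitrarily small Gauss curvature. Hence, for fixed $t>0$,
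$$u((1-th_0)p)\,h_0^{-(d+1)/2}\to\infty,$$
and the integrand is eventually $0$. By dominated convergence and Lemma \ref{charts}(iv),
$$
\vol(W)\le Ch_0\bigl(\eps'+L/R+o(1)\bigr).
$$
By (\ref{primal}), the number of outer vertices with $|j|\le j_0$ is thus at most
$$
C2^{j_0}h_0^{-m/2}\bigl(\eps'+L/R+o(1)\bigr)\le\bigl(C\eps+C'/R+o(1)\bigr)h^{-m/2}.
$$

\emph{Conclusion.} Each cell accounts for at most $n_k(v)R^m+C'R^{m-1}$ further $k$-faces. In the volume case, the error outside the cells is at most $\vol(K\triangle P^0)\le C\eps h$. The error in one cell is
$$
h^{(d+1)/2}\int_{Q_R}|v'-f_A|\le h^{(d+1)/2}\bigl(\langle|e_v|\rangle R^m+C'R^{m-1}+o(1)\bigr).
$$
Together with Lemma \ref{charts}(iii), these estimates give
$$
\limsup_{h\to0}\,(a_h+b_h)(\R^d)\le(g+\eps)\,\mu(\partial K)+C\eps+C'/R .
$$
Choose $R\ge C'/\eps$. A diagonal argument for $\eps\downarrow0$ then yields an efficient family.
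\end{proof}

\end{document}
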